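\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\Ins}{\mathrm{Ins}(d,n,\ell)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Shortest barycentric decompositions of typical quantum measurements and channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many extreme points are needed to decompose a typical quantum channel or measurement. The Ruskai--Audenaert conjecture asserts that every channel from dimension $d$ to dimension $n$ is the uniform mixture of $n$ channels of Kraus rank at most $d$. For $n\ge C$ and $d\ge C\log n$, where $C$ is an absolute constant, we prove this for all channels outside a set of relative volume $e^{-cd}$, with components that are extreme. For POVMs with $\ell\ge C$ outcomes in dimension $d\ge C\ell$, the least number of extreme components is $\lceil\sqrt\ell\,\rceil$ or $\lceil\sqrt\ell\,\rceil+1$ outside an exponentially small set. Both results follow from a theorem on quantum instruments. All decompositions are exact.
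\end{abstract}

\section{Introduction}

A convex combination of quantum devices describes a random choice of apparatus, and the extreme devices are those that involve no such choice. Chiribella, D'Ariano and Schlingemann \cite{CDS} showed that every positive operator valued measure (POVM) on a $d$-dimensional system, with a second countable locally compact outcome space, is a barycenter of extreme POVMs, each having at most $d^2$ outcomes. This separates a measurement into a finite quantum part and a classical random variable, but it leaves the size of the random variable undetermined. One is led to ask: how many extreme devices have to be mixed in order to obtain a given one?

For POVMs with $\ell$ outcomes, D'Ariano, Lo Presti and Perinotti \cite{DLP} gave the bound $(\ell-1)d^2+1$, which Sent\'is, Gendra, Bartlett and Doherty \cite{Sentis} lowered to $(\ell-1)d+1$. For channels from dimension $d$ to dimension $n$, Carath\'eodory's theorem gives $(n^2-1)d^2+1$. In 2007 Audenaert and Ruskai \cite{Ruskai} conjectured that $n$ terms with equal weights always suffice, provided that all channels of Kraus rank at most $d$ are admitted as components. These channels form the closure of the set of extreme points, and counting ranks shows that fewer than $n$ terms cannot work. The conjecture underlies proposals for simulating channels with a small ancilla \cite{Wang}.

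The conjecture holds for $n=2$ \cite{RSW,Ruskai}. The closest work to ours is that of Kumar and Wolf \cite{KW}. They proved it for $d=2$, for classical--quantum and quantum--classical channels, and, allowing unequal weights, for $d=n=3$. In arbitrary dimensions they showed that it holds on a set of nonzero volume.

This paper answers the question for all but an exponentially small fraction of devices, measured by Euclidean volume. We prove, with absolute constants $C,c>0$, that
\begin{itemize}
\item[\emph{i)}] if $n\ge C$ and $d\ge C\log n$, all but a fraction $e^{-cd}$ of the channels have the form
\[
\Phi=\frac1n\sum_{m=1}^n\Phi_m\qquad\text{with every }\Phi_m\text{ extreme};
\]
\item[\emph{ii)}] if $\ell\ge C$ and $d\ge C\ell$, all but a fraction $e^{-cd/\sqrt\ell}$ of the POVMs have a shortest decomposition into extreme POVMs with $\lceil\sqrt\ell\,\rceil$ or $\lceil\sqrt\ell\,\rceil+1$ terms.
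\end{itemize}
The first result includes channels from a large system to itself, and channels with a fixed large output and an arbitrarily large input. The second shows that the randomness contained in a typical measurement does not grow with the dimension.

We do not prove the Ruskai--Audenaert conjecture for every channel. For the statements above, however, an exceptional set is unavoidable. When $n\ge3$, uniform decompositions into extreme channels need not exist \cite{KW}. Likewise, already among two-outcome POVMs, the number of extreme components needed in the worst case grows with $d$ \cite{ChoiWu}.

The proof starts from Gaussian Kraus operators, divided into groups. Each group is approximately a multiple of a device, and we mix the Kraus operators by a unitary so as to make this exact. The required unitary is far from the identity in Hilbert--Schmidt norm, which is the norm in which we can invert the linearized equations. A single application of the inverse function theorem is therefore not enough. We remove the error in small steps instead. At each step the solution is a Lipschitz and covariant function of the Gaussian data. Concentration of measure then forces it to be small in operator norm, and this permits the next step.

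Section~\ref{sec:ins} introduces instruments and reduces the problem to one about Gaussian matrices. Section~\ref{sec:typ} collects the properties of a typical Gaussian matrix, and Section~\ref{sec:bal} constructs the unitary. The decompositions are derived in Section~\ref{sec:dec}. The Appendix proves an estimate on Gaussian series.

\section{Quantum instruments and their convex structure}\label{sec:ins}

\subsection{Instruments and Choi matrices}

We write $\M_d$ for the complex $d\times d$ matrices, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For a tuple, $\|\cdot\|$ is the maximum of the norms of the components and $\|\cdot\|_2^2$ is the sum of their squared Hilbert--Schmidt norms. Spaces of matrices carry the real inner product $\re\tr(X^*X')$, and $\re X=(X+X^*)/2$ for a square matrix $X$.

\begin{defi}
An \emph{instrument} with input dimension $d$, output dimension $n$ and $\ell$ outcomes is a family of $\ell$ completely positive maps $\M_d\to\M_n$ whose sum preserves the trace. The convex set of these instruments is denoted by $\Ins$.
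\end{defi}

Channels are the case $\ell=1$, and POVMs are the case $n=1$.

Put $N=nd$ and let $\mathfrak A$ be the algebra of tuples $X=(X_1,\dots,X_\ell)$ of $N\times N$ matrices. We identify $\C^N$ with $\C^n\otimes\C^d$ and define $T(X)=\sum_y\tr_{\C^n}X_y\in\M_d$. Let $V_{y,a}$ be Kraus operators for the outcome $y$. Flatten each of these $n\times d$ matrices into a row, and stack the rows into a matrix $X_y$. Then $A_y=X_y^*X_y$ is the transpose of the Choi matrix, and $T(A)=\sum_{y,a}V_{y,a}^*V_{y,a}$. In this way we identify
\[
\Ins=\{A\in\mathfrak A~|~A\ge0,\ T(A)=\I\}.
\]
The \emph{Kraus ranks} of $A$ are the ranks of the matrices $A_y$. By \emph{relative volume} we mean Lebesgue measure on this convex body, normalized to have total mass one.

\subsection{Extreme points and length}

We use Choi's criterion \cite{Choi}, in its form for instruments \cite{DPS}. Choose linearly independent Kraus operators for each outcome. Then the instrument is extreme if and only if the whole family
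\begin{equation}\label{choi}
\{V_{y,a}^*V_{y,a'}\}_{y,a,a'}
\end{equation}
is linearly independent in $\M_d$.

\begin{defi}
The \emph{length} $\len(A)$ is the least number of extreme instruments whose convex hull contains $A$.
\end{defi}

\begin{lem}\label{lem:lower}
Almost every $A\in\Ins$ satisfies $\len(A)\ge n\sqrt\ell$.
\end{lem}

\begin{proof}
By the criterion, the Kraus ranks $r_y$ of an extreme instrument satisfy $\sum_yr_y^2\le d^2$, and hence $\sum_yr_y\le d\sqrt\ell$. The Kraus ranks of almost every $A$ add up to $\ell nd$, and rank is subadditive.
\end{proof}

\subsection{Relation to Gaussian matrices}

Let $W\in\mathfrak A$ have independent complex Gaussian entries of mean zero and variance $1/N$. Set
\[
S=T(W^*W),\qquad A(W)=(\I\otimes S^{-1/2})\,W^*W\,(\I\otimes S^{-1/2}).
\]
The following fact is standard; see \cite{KNPPZ} for channels.

\begin{lem}\label{lem:uniform}
The instrument $A(W)$ is uniformly distributed in $\Ins$.
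\end{lem}

\begin{proof}
The matrices $W_y$ are square, so the Wishart density of $W^*W$ on the positive cone of $\mathfrak A$ is proportional to $\exp(-N\tr S)$. Conditionally on $S$, the tuple $W^*W$ is therefore uniform on the slice $\{A\ge0~|~T(A)=S\}$. Conjugation by $\I\otimes S^{-1/2}$ is an affine bijection from this slice onto $\Ins$.
\end{proof}

We seek a decomposition with $k\ge2$ terms. Put $D=N/k$, and assume from now on that
\begin{equation}\label{hyp}
C\max\Big\{\frac d{\ell n},\ \log(\ell nd)\Big\}\le D\le d ,
\end{equation}
where $C$ is a large absolute constant. This implies $\ell n\ge C$ and $D\ge C$. Moreover, for any fixed $c>0$, a fixed power of $\ell N$ is smaller than $e^{cD}$ once $C$ is large. We use this to absorb union bounds.

\begin{lem}\label{lem:sizes}
There are integers $D_1,\dots,D_k$ with sum $N$ and $|D_m-D|\le2$, such that every value that occurs does so at least $k/16$ times. If $k$ divides $N$, one can take $D_m=D$ for all $m$.
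\end{lem}

\begin{proof}
Start with the values $\lfloor D\rfloor$ and $\lceil D\rceil$. If one of them occurs fewer than $k/16$ times, then $k>16$ and the other value $u$ occurs more than $15k/16$ times. In that case change $\lceil k/16\rceil$ copies of $u$ to $u+1$, and as many to $u-1$.
\end{proof}

Fix these integers, all equal to $D$ when $k$ divides $N$. They satisfy $D/2\le D_m\le2D$. Divide the row indices $\{1,\dots,N\}$ into blocks of sizes $D_m$, and let $P_m\in\mathfrak A$ project onto block $m$ in every component. Set
\[
p_m=\frac{D_m}N,\qquad\tau=\frac{\ell D}d,\qquad\text{so that}\qquad N\tau=\ell nD,\quad k\tau=\ell n .
\]
For $X\in\mathfrak A$, read the rows of $X_1,\dots,X_\ell$ in block $m$ as $n\times d$ matrices, and stack them into a matrix $K_m(X)$ of size $\ell nD_m\times d$. The map $K_m$ is linear. It satisfies
\[
K_m(X)^*K_m(X)=T(X^*P_mX),\qquad\sum_m\|K_m(X)\|_2^2=\|X\|_2^2,
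\]
and $K_m(X(\I\otimes\Lambda))=K_m(X)\Lambda$ for $\Lambda\in\M_d$.

\begin{defi}
An element $X\in\mathfrak A$ \emph{balances} $W$ if $X^*X=W^*W$ and $K_m(X)^*K_m(X)=p_mS$ for all $m$.
\end{defi}

If $X$ balances $W$, then
\begin{equation}\label{decomp}
A(W)=\sum_{m=1}^kp_mB^{(m)},\qquad B^{(m)}=p_m^{-1}(\I\otimes S^{-1/2})X^*P_mX(\I\otimes S^{-1/2}),
\end{equation}
where each $B^{(m)}$ is an instrument with Kraus ranks at most $D_m$. For channels this is the block matrix form of the conjecture given in \cite{Ruskai}.

\section{Properties of typical Kraus operators}\label{sec:typ}

Let $\mathfrak H$ be the real space of tuples $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of Hermitian $d\times d$ matrices with $\sum_m\Lambda_m=0$. Define two linear maps from $\mathfrak H$ to $\mathfrak A$ by
\[
M_W\Lambda=\frac1{\sqrt\tau}\sum_mP_mW(\I\otimes\Lambda_m),\qquad
Z_W\Lambda=(M_W\Lambda)W^*-W(M_W\Lambda)^* .
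\]
The skew-Hermitian elements $Z_W\Lambda$ are the infinitesimal rotations that we shall apply to $W$.

\begin{defi}
For $0<\eps\le1/4$, let $\mathcal G$ be the set of those $W\in\mathfrak A$ for which
\begin{itemize}
\item[(a)] $\|W\|\le3$;
\item[(b)] $\|K_m(W)^*K_m(W)-(D_m/D)\tau\I\|\le\eps\tau$ for all $m$;
\item[(c)] for every $y$ and every unit vector $u\in\C^N$ supported in one block, the vector $W_y^*u$, read as an $n\times d$ matrix, has operator norm at most $\eps\sqrt\tau$;
\item[(d)] $\|Z_W\Lambda\|_2\ge\|\Lambda\|_2/7$ for all $\Lambda\in\mathfrak H$.
\end{itemize}
\end{defi}

Property (d) is a quantitative form of the nondegeneracy that Kumar and Wolf \cite{KW} use to obtain an open set of decomposable channels.

\begin{lem}\label{lem:good}
For each $\eps$ there is $c>0$ such that $\Prob(\mathcal G)\ge1-e^{-cD}$ whenever the constant $C$ in \eqref{hyp} is large enough.
\end{lem}

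\begin{proof}
The first three properties follow from standard Gaussian estimates \cite{Vershynin}. Property (a) fails with probability at most $4\ell e^{-c'N}$. The matrix $K_m(W)$ has $d$ columns and $\ell nD_m\ge Cd/2$ rows, so (b) fails with probability at most $2k\exp(-c'\eps^2\ell nD)$.

The quantity in (c) is the norm of a Gaussian trilinear form on $\C^{D_m}\times\C^n\times\C^d$. Taking nets on the three unit spheres and using $D_m\le2d$, we find that it is $O(\sqrt{(n+d)/N})$ except with probability $e^{-(n+d)}$, for each $y$ and $m$. This gives (c), because
\[
\frac{n+d}{N\tau}=\frac1{\ell D}+\frac d{\ell nD}\le\frac2C .
\]

We turn to (d). Let $W_{myi}$ be the $D_m\times d$ submatrix of $W_y$ with rows in block $m$ and output index $i\in\{1,\dots,n\}$. The $(m,r)$ block of $\sqrt\tau\,(Z_W\Lambda)_y$ is
\begin{equation}\label{block}
\sum_iW_{myi}(\Lambda_m-\Lambda_r)W_{ryi}^* .
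\end{equation}
Split $\{1,\dots,k\}$ into two sets $J_1,J_2$, each of size at least $k/3$. Condition on the rows of $W$ in the blocks of $J_2$. By (a) and (b), we may assume that these rows form matrices of norm at most $3$, and that $K_r(W)^*K_r(W)\ge\tau/4$ for $r\in J_2$. We bound $\|Z_W\Lambda\|_2$ from below by keeping only the blocks \eqref{block} with $m\in J_1$ and $r\in J_2$, and only their first $g=\lceil D/2\rceil$ rows.

Let $w=\lceil d/g\rceil\le4d/D$. For $m\in J_1$, extend the first $g$ rows of $W_{myi}$ to length $wg$ by independent Gaussian entries of variance $1/N$. Write the result as
\[
\sqrt{g/N}\,[G_{myi1},\dots,G_{myiw}].
\]
The matrices $G_s$, with $s=(m,y,i,j)$, are independent $g\times g$ Gaussian matrices whose entries have variance $1/g$. Correspondingly, pad every $\Lambda_m$ with zero rows to size $wg\times d$, and cut it into $w$ pieces of size $g\times d$. This embeds $\mathfrak H$ isometrically in $\C^g\otimes\mathcal E$, where
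\[
\mathcal E=\Big\{(\lambda_{mj})_{m\le k,\,j\le w}~\Big|~\lambda_{mj}\in\C^{1\times d},\ \sum_m\lambda_{mj}=0\text{ for each }j\Big\}.
\]
Let $\mathcal F$ be the space of families $(x_{mry})$ of rows $x_{mry}\in\C^{1\times D_r}$, with $m\in J_1$ and $r\in J_2$. For $s=(m,y,i,j)$ define $a_s:\mathcal E\to\mathcal F$ by
\[
(a_s\lambda)_{mry}=(\lambda_{mj}-\lambda_{rj})W_{ryi}^*\qquad(r\in J_2),
\]
all other components being zero. The retained rows of \eqref{block} are then the components of $\sqrt{g/N}\,(\sum_sG_s\otimes a_s)\Lambda$.

We estimate the two variances of this series. Since $\sum_{y,i}W_{ryi}^*W_{ryi}=K_r(W)^*K_r(W)$,
\[
\sum_s\|a_s\lambda\|^2\ge\frac\tau4\sum_j\sum_{m\in J_1,\,r\in J_2}\|\lambda_{mj}-\lambda_{rj}\|^2\ge\frac{\tau k}{12}\|\lambda\|^2 .
\]
For the second inequality, expand the squares and use $\sum_{m\in J_1}\lambda_{mj}=-\sum_{r\in J_2}\lambda_{rj}$. Thus $R=\sum_sa_s^*a_s\ge\ell n/12$.

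Next, $a_s^*x$ is the orthogonal projection onto $\mathcal E$ of the family with entry $\sum_rx_{mry}W_{ryi}$ at $(m,j)$, entries $-x_{mry}W_{ryi}$ at $(r,j)$, and zeros elsewhere. Summing the squared norms over $i$ gives at most $18\sum_r\|x_{mry}\|^2$. Hence $\|\sum_sa_sa_s^*\|\le18w\le72d/D$.

The operators $\tilde a_s=a_sR^{-1/2}$ therefore satisfy
\[
\sum_s\tilde a_s^*\tilde a_s=\I,\qquad\Big\|\sum_s\tilde a_s\tilde a_s^*\Big\|\le\frac{864\,d}{\ell nD}\le\frac{864}C .
\]
We apply Lemma~\ref{lem:series} of the Appendix to them, noting that $g\dim\mathcal E\le2N^3$. Except with probability $e^{-c'D}$, it gives, for all $\Lambda\in\mathfrak H$,
\[
\|Z_W\Lambda\|_2^2\ge\frac g{N\tau}\cdot\frac12\cdot\frac{\ell n}{12}\|\Lambda\|_2^2\ge\frac1{48}\|\Lambda\|_2^2 .\qedhere
\]
\end{proof}

\section{Exact balancing}\label{sec:bal}

Three absolute constants are chosen in the following order: a small $\eta$, then a small $\eps$, then a large $C$. The constants implicit in $O(\cdot)$ depend on none of them.

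\subsection{The balancing equations}

The unknown is a pair $z=(\Lambda,H)$, where $\Lambda\in\mathfrak H$ and $H\in\mathfrak A$ is Hermitian. To it we associate
\[
\Theta=Z_W\Lambda+H,\qquad Y=\Theta W,\qquad X=W+Y .
\]
Let $\Pi$ be the orthogonal projection from Hermitian $k$-tuples onto $\mathfrak H$. The adjoint of $M_W$ is
\[
M_W^\dagger Y=\frac1{\sqrt\tau}\,\Pi\big(\re K_m(W)^*K_m(Y)\big)_m .
\]
Define two further elements of $\mathfrak H$ by
\[
e(W)=\frac1{2\sqrt\tau}\big(K_m(W)^*K_m(W)-p_mS\big)_m,\qquad
q(Y)=\frac1{2\sqrt\tau}\,\Pi\big(K_m(Y)^*K_m(Y)\big)_m .
\]
For $t\in[0,1]$ we consider the system
\begin{equation}\label{system}
M_W^\dagger Y+q(Y)=-t\,e(W),\qquad H+\tfrac12\Theta^*\Theta=0 .
\end{equation}

\begin{lem}\label{lem:equations}
If $z$ solves \eqref{system} with $t=1$, then $X$ balances $W$.
\end{lem}

\begin{proof}
Since $\Theta+\Theta^*=2H$, the second equation says that $\I+\Theta$ is unitary. Hence $X^*X=W^*W$, and the tuple $(K_m(X)^*K_m(X)-p_mS)_m$ belongs to $\mathfrak H$. Expanding $X=W+Y$ shows that its projection onto $\mathfrak H$ is $2\sqrt\tau\,(e(W)+M_W^\dagger Y+q(Y))=0$.
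\end{proof}

We look for solutions in the set $\mathcal B_W$ of all $z$ satisfying
\begin{equation}\label{box}
\max_m\|\Lambda_m\|\le\eta^2\sqrt\tau,\qquad\max_m\|K_m(Y)\|\le\eta^2\sqrt\tau,\qquad\|M_W\Lambda\|\le\eta,\qquad\|H\|\le\eta .
\end{equation}
All four quantities are seminorms of $z$, so $\mathcal B_W$ is convex and symmetric, and it is compact. Let $\Omega_t$ be the closed set of those $W\in\mathcal G$ for which \eqref{system} has a solution in $\mathcal B_W$. The solution $z=0$ shows that $\Omega_0=\mathcal G$.

\subsection{Stability of solutions}

\begin{lem}\label{lem:stable}
There is an absolute constant $L\ge1$ such that the following holds for all sufficiently small $\eta$ and all $\eps\le1/4$.
\begin{itemize}
\item[(i)] For $W\in\Omega_t$ the solution in $\mathcal B_W$ is unique, and $\|z\|_2+\|Y\|_2\le L\eps\sqrt{kd\tau}$.
\item[(ii)] The maps $W\mapsto z$ and $W\mapsto Y$ are $L$-Lipschitz on $\Omega_t$ for the norm $\|\cdot\|_2$.
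\item[(iii)] If $W\in\Omega_t$ and its solution lies in $\frac12\mathcal B_W$, then $W\in\Omega_{t'}$ for every $t'\in[0,1]$ with $|t'-t|\le\eta^2/(L\ell N)$.
\end{itemize}
\end{lem}

\begin{proof}
Write \eqref{system} as $\mathcal L_Wz+\mathcal Q_W(z)=(-te(W),0)$, where
\[
\mathcal L_Wz=(M_W^\dagger Y,\,H),\qquad\mathcal Q_W(z)=\big(q(Y),\,\tfrac12\Theta^*\Theta\big).
\]
Let $W\in\mathcal G$. Properties (a) and (b) give
\begin{equation}\label{norms}
\|M_W\Lambda\|_2\le\tfrac32\|\Lambda\|_2,\qquad\|\Theta\|_2\le10\|z\|_2,\qquad\|Y\|_2\le30\|z\|_2,\qquad\|e(W)\|_2\le\tfrac32\eps\sqrt{kd\tau}.
\end{equation}
The element $Z_W\Lambda$ is twice the skew-Hermitian part of $(M_W\Lambda)W^*$. Hence, by (d),
\[
\big\langle\Lambda,M_W^\dagger((Z_W\Lambda)W)\big\rangle=\big\langle(M_W\Lambda)W^*,Z_W\Lambda\big\rangle=\tfrac12\|Z_W\Lambda\|_2^2\ge\tfrac1{98}\|\Lambda\|_2^2 .
\]
Since $\mathcal L_W$ is block triangular, it is invertible and its inverse has norm $O(1)$.

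Now let $W,W'\in\mathcal G$, $z\in\mathcal B_W$ and $z'\in\mathcal B_{W'}$, and mark by primes the quantities associated with $(W',z')$. Put $\delta=\|W-W'\|_2$ and $\rho=\|z-z'\|_2$. The bounds \eqref{box} give $\|\Theta\|,\|\Theta'\|\le7\eta$, as well as
\begin{equation}\label{vary}
\|(M_W-M_{W'})\Lambda'\|_2\le\eta^2\delta,\qquad\|(M_W^\dagger-M_{W'}^\dagger)Y'\|_2\le\eta^2\delta,\qquad\|(Z_W-Z_{W'})\Lambda'\|_2\le8\eta\delta .
\end{equation}
The last inequality comes from the identity
\[
(M_W\Lambda')W^*-(M_{W'}\Lambda')W'^*=\big((M_W-M_{W'})\Lambda'\big)W^*+(M_{W'}\Lambda')(W-W')^* .
\]
It follows that $\|\Theta-\Theta'\|_2$ and $\|Y-Y'\|_2$ are $O(\rho+\delta)$. Again by \eqref{box},
\begin{equation}\label{quad}
\|q(Y)-q(Y')\|_2\le\eta^2\|Y-Y'\|_2,\qquad\tfrac12\|\Theta^*\Theta-\Theta'^*\Theta'\|_2\le7\eta\|\Theta-\Theta'\|_2 .
\end{equation}
Consequently
\begin{equation}\label{Q}
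\|\mathcal Q_W(z)-\mathcal Q_{W'}(z')\|_2=O(\eta(\rho+\delta)).
\end{equation}

Taking $W=W'$ and $\eta$ small, we see that the map
\[
F_t(z)=\mathcal L_W^{-1}\big((-te(W),0)-\mathcal Q_W(z)\big)
\]
is $\frac12$-Lipschitz on $\mathcal B_W$. Its fixed points are the solutions of \eqref{system}. So there is at most one solution in $\mathcal B_W$, and its norm is at most $2\|F_t(0)\|_2$. With \eqref{norms}, this proves (i).

For (ii), subtract the equations for $W$ and $W'$:
\[
\mathcal L_W(z-z')=-(\mathcal L_W-\mathcal L_{W'})z'-\big(\mathcal Q_W(z)-\mathcal Q_{W'}(z')\big)-t\big(e(W)-e(W'),0\big).
\]
The only nonzero component of $(\mathcal L_W-\mathcal L_{W'})z'$ is
\[
M_W^\dagger\Big[\big((Z_W-Z_{W'})\Lambda'\big)W+\Theta'(W-W')\Big]+(M_W^\dagger-M_{W'}^\dagger)Y',
\]
which has norm $O(\eta\delta)$ by \eqref{vary}. Also $\|e(W)-e(W')\|_2=O(\delta)$. Indeed, $\|K_m(W)\|$ and $\|K_m(W')\|$ are at most $\frac32\sqrt\tau$, and the map $(T_m)_m\mapsto(p_m\sum_rT_r)_m$ has norm at most $2$. Together with \eqref{Q}, these estimates give $\rho=O(\delta+\eta\rho)$. Hence $\rho=O(\delta)$, which proves (ii).

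For (iii), recall that $\tau\ge1/d$. By \eqref{norms}, the set $\frac12\mathcal B_W$ contains the $\|\cdot\|_2$-ball of radius $\rho_0=\eta^2/(60\sqrt d)$ about zero. So $\mathcal B_W$ contains the ball of radius $\rho_0$ about the solution $z$. Since $kd\tau=\ell N$, we have
\[
\|F_{t'}(z)-z\|_2=O\big(|t'-t|\sqrt{\ell N}\big),
\]
and this is at most $\rho_0/2$ if $L$ is large enough. Thus $F_{t'}$ is a contraction of that ball into itself, and it has a fixed point there.
\end{proof}

\subsection{Continuation with high probability}

The next Lemma shows that the bounds \eqref{box} are almost never close to being saturated. Concentration for functions that are Lipschitz only on a set defined by operator norm bounds was used in \cite{ASW}. The repeated improvement of an a priori bound along a path is familiar from local laws for random matrices \cite{ESY}.

\begin{lem}\label{lem:improve}
Suppose that $\Prob(\Omega_t)\ge1/2$. Then the probability that $W\in\Omega_t$ and its solution lies outside $\frac12\mathcal B_W$ is at most $e^{-D}$.
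\end{lem}

\begin{proof}
Two Borel sets $E,E'\subseteq\mathfrak A$ at distance at least $s$ satisfy $\Prob(E)\Prob(E')\le e^{-Ns^2/2}$ by Gaussian concentration \cite{Maurey}. Hence, if $f$ is $\lambda$-Lipschitz on $\Omega_t$ and $\Prob(\Omega_t\cap\{f\le a\})\ge1/4$, then
\begin{equation}\label{conc}
\Prob\big(\Omega_t\cap\{f>a+\lambda s\}\big)\le4e^{-Ns^2/2}.
\end{equation}

The law of $W$, the set $\mathcal G$, the system \eqref{system} and the bounds \eqref{box} are preserved by two kinds of symmetries. The first is $W\mapsto W(\I\otimes U)$ for a unitary $U\in\M_d$. By uniqueness, it acts on the solution as
\[
\Lambda_m\mapsto U^*\Lambda_mU,\qquad\Theta\mapsto\Theta,\qquad K_m(Y)\mapsto K_m(Y)U,\qquad M_W\Lambda\mapsto(M_W\Lambda)(\I\otimes U).
\]
The second permutes blocks of rows of equal size. It permutes the matrices $\Lambda_m$ and $K_m(Y)$ in the same way.

We begin with the first two bounds in \eqref{box}. Fix $m$ and a unit vector $v\in\C^d$, and let $f$ be either $\|\Lambda_mv\|$ or $\|K_m(Y)v\|$. By symmetry, $\E[f^2\,1_{\Omega_t}]$ does not depend on $v$, and it is the same for all blocks of size $D_m$. There are at least $k/16$ such blocks. Summing over them and over an orthonormal basis of vectors $v$, Lemma~\ref{lem:stable}(i) gives
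\[
\E[f^2\,1_{\Omega_t}]\le16L^2\eps^2\tau .
\]
By Markov's inequality, \eqref{conc} applies with $a=8L\eps\sqrt\tau$ and $\lambda=L$. Choose $\eps=\eta^2/(64L)$ and $s=\eta^2\sqrt\tau/(8L)$. Then $f\le\eta^2\sqrt\tau/4$ on $\Omega_t$, outside a set of probability
\[
4\exp\big(-\eta^4\ell nD/(128L^2)\big).
\]
Take a union bound over both choices of $f$, over $m$, and over a $\frac12$-net of at most $25^d$ unit vectors. Since $\ell nD\ge Cd$ and $k\le e^d$, the total probability is at most $e^{-D}/2$ for large $C$. Outside this event, the first two bounds in \eqref{box} hold with their right-hand sides halved.

For the third bound, fix $y$ and unit vectors $u,x\in\C^N$, and let $f=\re\langle u,(M_W\Lambda)_yx\rangle$. A net of such vectors is much larger, so we need a small Lipschitz constant. Let $u_m$ be the part of $u$ in block $m$. For any $\Delta\in\mathfrak H$, property (c) gives
\[
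|\langle u,(M_W\Delta)_yx\rangle|\le\frac1{\sqrt\tau}\sum_m\|(\I\otimes\Delta_m)W_y^*u_m\|\le\eps\sum_m\|u_m\|\,\|\Delta_m\|_2\le\eps\|\Delta\|_2 .
\]
Apply this to $\Delta=\Lambda-\Lambda'$, and use the first inequality of \eqref{vary}. It follows that $f$ is Lipschitz on $\Omega_t$ with constant $\eps L+\eta^2\le2\eta^2$.

The symmetry $U=-\I$ changes the sign of $f$, so \eqref{conc} applies with $a=0$. Hence $f\le\eta/4$ on $\Omega_t$, outside a set of probability $4\exp(-N/(128\eta^2))$. Let $u$ and $x$ range over $\frac14$-nets with at most $9^{2N}$ points each. We obtain $\|M_W\Lambda\|\le\eta/2$, outside a set of probability
\[
4\ell\,9^{4N}\exp\big(-N/(128\eta^2)\big)\le e^{-D}/2 .
\]
Here we used that $\eta$ is small and that $\ell\le e^D\le e^N$.

Finally, the second equation in \eqref{system} gives $\|H\|\le\frac12(7\eta)^2\le\eta/2$.
\end{proof}

\begin{thm}[Exact balancing]\label{thm:balance}
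Under \eqref{hyp}, one has $\Prob(\Omega_1)\ge1-e^{-cD}$ for an absolute constant $c>0$. Every $W\in\Omega_1$ is balanced by the associated element $X$.
\end{thm}

\begin{proof}
Divide $[0,1]$ into $r=\lceil L\ell N/\eta^2\rceil$ equal steps. As long as $\Prob(\Omega_{j/r})\ge1/2$, Lemmas~\ref{lem:improve} and \ref{lem:stable}(iii) give
\[
\Prob(\Omega_{(j+1)/r})\ge\Prob(\Omega_{j/r})-e^{-D}.
\]
For large $C$ we have $re^{-D}\le e^{-D/2}$, and $\Prob(\mathcal G)-e^{-D/2}\ge1/2$ by Lemma~\ref{lem:good}. Starting from $\Omega_0=\mathcal G$, induction gives $\Prob(\Omega_1)\ge\Prob(\mathcal G)-e^{-D/2}$. The second assertion is Lemma~\ref{lem:equations}.
\end{proof}

\section{Barycentric decompositions of minimal length}\label{sec:dec}

\subsection{General instruments}

It remains to show that the components can be taken to be extreme. Put $b=\lceil\sqrt\ell\,\rceil$.

\begin{lem}\label{lem:extreme}
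Suppose that $bD_m\le d$ for all $m$. Then, for almost every $W\in\Omega_1$, all the instruments $B^{(m)}$ in \eqref{decomp} are extreme.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of all $X\in\mathfrak A$ such that $K_m(X)=\sqrt{p_m}\,V_mS^{1/2}$ for all $m$, where $S\in\M_d$ is any positive definite matrix and each $V_m$ is an isometry of size $\ell nD_m\times d$. The $n\times d$ blocks of $V_m$ are Kraus operators of $B^{(m)}$. The set $\mathcal S$ is a product of the positive definite cone with complex Stiefel manifolds. It is therefore a connected real analytic manifold, of dimension
\[
d^2+\sum_m(2\ell nD_md-d^2)=2\ell N^2-(k-1)d^2 .
\]

We claim that the family \eqref{choi} is linearly independent for some choice of $V_m$. Choose $\psi_1,\dots,\psi_\ell\in\C^b$ with linearly independent projectors, and embed $\C^b\otimes\C^{D_m}$ in $\C^d$. Let $(f_a)$ be an orthonormal basis of $\C^{D_m}$ and $\phi\in\C^n$ a unit vector. The operators $\phi(\psi_y\otimes f_a)^*$ give the independent products $\psi_y\psi_y^*\otimes f_af_{a'}^*$. Since $\ell nD_m\ge d$, a small perturbation makes the stacked matrix injective and preserves independence. Multiplying on the right by an invertible matrix then makes it an isometry, which proves the claim.

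The Gram determinant of \eqref{choi} is thus a polynomial in $V_m$ that does not vanish identically. Hence the $X\in\mathcal S$ for which some $B^{(m)}$ is not extreme lie in a semialgebraic set $\mathcal S'$ with $\dim\mathcal S'<\dim\mathcal S$.

The map $W\mapsto(X,\Lambda)$ from $\Omega_1$ to $\mathcal S\times\mathfrak H$ is semialgebraic, because its graph is described by (a)--(d), \eqref{system} and \eqref{box}. It is also injective. Indeed, suppose that $W$ and $W'$ have the same image. Then
\[
\Theta-\Theta'=(Z_W-Z_{W'})\Lambda-\tfrac12(\Theta^*\Theta-\Theta'^*\Theta'),
\]
so \eqref{vary} and \eqref{quad} give $\|\Theta-\Theta'\|_2\le16\eta\|W-W'\|_2$. On the other hand, $W-W'=(\Theta-\Theta')^*X$ and $\|X\|\le3$. For $\eta<1/48$ this forces $W=W'$.

Injective semialgebraic maps preserve dimension \cite{BCR}. Since $\dim\mathfrak H=(k-1)d^2$, the preimage of $\mathcal S'\times\mathfrak H$ has dimension less than $2\ell N^2=\dim_{\mathbb R}\mathfrak A$. It is therefore a null set.
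\end{proof}

\begin{thm}[Barycentric decomposition of typical instruments]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $d,n,\ell\ge1$ and $k\ge2$ be integers such that $D=nd/k$ satisfies
\[
C\max\Big\{\frac d{\ell n},\ \log(\ell nd)\Big\}\le D\le d .
\]
Then there are integers $D_m$ with $|D_m-D|\le2$, all equal to $D$ if $D$ is an integer, such that every $A\in\Ins$ outside a set of relative volume at most $e^{-cD}$ has the form
\[
A=\sum_{m=1}^k\frac{D_m}{nd}\,B^{(m)},
\]
where $B^{(m)}$ is an instrument whose Kraus ranks are all at most $D_m$. If $\lceil\sqrt\ell\,\rceil\max_mD_m\le d$, then all the $B^{(m)}$ can be chosen to be extreme.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:uniform}, Eq.~\eqref{decomp}, Theorem~\ref{thm:balance} and Lemma~\ref{lem:extreme}.
\end{proof}

\subsection{Channels and measurements}

In the following Corollaries, $C$ and $c$ are again absolute constants, possibly different from those above.

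\begin{cor}[The Ruskai--Audenaert conjecture for typical channels]\label{cor:RA}
Let $n\ge C$ and $d\ge C\log n$. Outside a set of relative volume at most $e^{-cd}$, every channel $\M_d\to\M_n$ is the uniform mixture of $n$ extreme channels, and its length is exactly $n$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\ell=1$, $k=n$ and $D=d$. The lower bound on the length is Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}[Length of typical measurements]\label{cor:POVM}
Let $n\sqrt\ell\ge C$, $d\ge C\ell n$ and $b=\lceil\sqrt\ell\,\rceil$. Outside a set of relative volume at most $e^{-cd/\sqrt\ell}$, every $A\in\Ins$ satisfies
\[
n\sqrt\ell\le\len(A)\le nb+1 ,
\]
and $\len(A)\le nb$ if $b$ divides $d$. In particular, a typical POVM with $\ell$ outcomes has length $b$ or $b+1$, and exactly $b$ if $b$ divides $d$.
\end{cor}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. If $b$ divides $d$, take $k=nb$, so that $D_m=d/b$. Otherwise take $k=nb+1$. Then
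\[
\frac db-D=\frac d{b(nb+1)}\ge\frac d{8\ell n}\ge2,
\]
so again $bD_m\le d$. In both cases $d/(4\sqrt\ell)\le D\le d$. It follows that $\ell nD/d\ge n\sqrt\ell/4$ and $D\ge\sqrt{Cd}/4$, while $\log(\ell nd)\le2\log d$. For large $C$ the hypothesis of Theorem~\ref{thm:main} is satisfied.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also allows components of much smaller rank. A typical channel is the uniform mixture of $nd/D$ channels of Kraus rank $D$, for any given divisor $D$ of $nd$ with $C\max\{d/n,\log(nd)\}\le D\le d$. The number of terms is the least possible. The bound $Cd/n$ is optimal up to the constant, because no channel has Kraus rank below $d/n$.

For $n=d$, taking $k$ of order $d^2/\log d$ shows that a typical channel can be implemented exactly by a random choice of unitary on the system and an ancilla of dimension $O(\log d)$. Kotowski and Kotowski \cite{KK} obtained a simulation with one ancillary qubit that succeeds with constant probability. The implementation obtained here needs no postselection.
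\end{rem}

\appendix
\section{Appendix: Gaussian series that are almost isometric}

The following estimate is a version, with unspecified constants, of the bounds of Haagerup and Thorbj{\o}rnsen \cite{HT}. We include a short proof based on their moment method. The bound for a single pairing also appears in the work of Buchholz \cite{Buchholz}.

\begin{lem}\label{lem:series}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $a_s:\mathcal E\to\mathcal F$ be finitely many operators between finite dimensional Hilbert spaces, with $\sum_sa_s^*a_s=\I$ and $\|\sum_sa_sa_s^*\|\le\theta^2$. Let $G_s$ be independent $g\times g$ matrices with independent complex Gaussian entries of mean zero and variance $1/g$. Then $\Sigma=\sum_sG_s\otimes a_s$ satisfies
\[
\Prob\big(\|\Sigma^*\Sigma-\I\|>\tfrac12\big)\le g\dim\mathcal E\;e^{2-\theta g}.
\]
\end{lem}

\begin{proof}
We may assume $\theta g\ge2$. Let $p$ be the largest even integer not exceeding $\theta g$. For a permutation $\pi$ of $\{1,\dots,p\}$, let $\nu(\pi)$ be its number of cycles, and define $\pi'(j)=\pi(j)-1$ modulo $p$. The number $\sigma(\pi)=p+1-\nu(\pi)-\nu(\pi')$ is nonnegative, because $\pi'\pi^{-1}$ is a $p$-cycle.

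In Wick's formula, let $\pi$ be the pairing that matches the matrix $G$ in factor $j$ with the matrix $G^*$ in factor $\pi(j)$. Subtracting $\I=\E\,\Sigma^*\Sigma$ removes the permutations that have a fixed point. Hence
\[
\E\tr(\Sigma^*\Sigma-\I)^p=\sum_{\pi\text{ without fixed points}}g^{1-\sigma(\pi)}\tr R_\pi,\qquad
R_\pi=\sum_{s_1,\dots,s_p}a_{s_1}^*a_{s_{\pi(1)}}\cdots a_{s_p}^*a_{s_{\pi(p)}} .
\]

Each summation index occurs twice in $R_\pi$. Introduce one auxiliary tensor factor for each index. Then $R_\pi$ is a product of $2p$ operators, each tensored with identities: the first occurrence of an index contributes a row of operators, and the second contributes a column. If $a^*$ comes first, this row and column have norm $1$. If $a$ comes first, both have norm at most $\theta$. Therefore $\|R_\pi\|\le\theta^{2x(\pi)}$, where $x(\pi)$ counts the $j$ with $\pi(j)>j$.

Since $\pi$ has no fixed point, the least element of every cycle of $\pi$ is such a $j$. So is the least element of every cycle of $\pi'$ that does not contain $p$. It follows that
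\[
2x(\pi)\ge\nu(\pi)+\nu(\pi')-1=p-\sigma(\pi).
\]
Using $\theta g\ge p$ and extending the sum to all permutations, we obtain
\[
\E\tr(\Sigma^*\Sigma-\I)^p\le g\dim\mathcal E\;\theta^p\sum_\pi p^{-\sigma(\pi)} .
\]
By Wick's formula again, the last sum equals $p^{-1}\E\tr(G^*G)^p$ for a single $p\times p$ Gaussian matrix $G$ with entries of variance $1/p$. This is at most $\E\|G\|^{2p}\le C_1^p$ for an absolute constant $C_1\ge1$. With $\theta=1/(2eC_1)$, Markov's inequality bounds the probability in the statement by $g\dim\mathcal E\,e^{-p}$, and $p\ge\theta g-2$.
\end{proof}

\end{document}
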